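\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\veps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Closed hypercyclic algebras in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A16}
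\keywords{hypercyclic operators, closed hypercyclic algebras, weighted shifts, Wiener algebra, compact operators}

\begin{abstract}
We study when the hypercyclic vectors of an operator on a Banach algebra contain, up to zero, a closed subalgebra. On the Wiener algebra $\ell_1$, a mixing weighted backward shift with $\liminf|w_n|\geq1$ has such an algebra if and only if it has no eigenvalue outside the closed unit disc. For $w_n=1+\lambda/n$, $\lambda>1$, we even construct a closed algebra of frequently hypercyclic vectors. On the algebra of compact operators, we characterize the left multiplications which have a hypercyclic algebra, a frequently hypercyclic algebra, or a closed hypercyclic algebra. This settles three questions of Bayart, Costa J\'unior and Papathanasiou.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions of linear dynamics is how much algebraic structure fits inside the set of hypercyclic vectors. Recall that a vector $x$ is hypercyclic for an operator $T$ on a complex Banach or Fr\'echet space $X$ if its orbit $\{T^nx:n\geq0\}$ is dense. We write $HC(T)$ for the set of these vectors. The linear side of the question is well understood (see \cite{BM,GEP}). If $HC(T)$ is nonempty, then $HC(T)\cup\{0\}$ contains a dense subspace. Closed infinite-dimensional subspaces of $HC(T)\cup\{0\}$, called hypercyclic subspaces, are governed by the spectrum. By a theorem of Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM}, which builds on \cite{Mon}, a Banach space operator satisfying the hypercyclicity criterion has one if and only if its essential spectrum meets the closed unit disc.

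When $X$ is a topological algebra, a \emph{hypercyclic algebra} is a nonzero subalgebra contained in $HC(T)\cup\{0\}$. The first one was found by Shkarin \cite{Shk} and by Bayart and Matheron \cite{BM}, for the derivation $D$ on $H(\CC)$, and many others followed \cite{Bay,BCP,BesPap,FG1}. The counterpart of a hypercyclic subspace is a \emph{closed} hypercyclic algebra, and about these much less is known. Bayart, Costa J\'unior and Papathanasiou \cite{BCP} showed that there is none for $P(D)$, $P$ a polynomial, and none for weighted shifts on $\ell_p$, $c_0$ or $\CC^{\NN}$ with the coordinatewise product. The positive example that they report, due to Grosse-Erdmann and Papathanasiou, is a translation of $\mathcal C^\infty(\mathbb R,\CC)$, that is, a multiplicative operator on a non-normable algebra. Recently Costa Jr.\ and Rocha \cite{CR} proved that every separable infinite-dimensional Fr\'echet algebra carries some operator with a dense hypercyclic algebra. Their algebras have countable dimension, and they ask for closed infinite-dimensional ones in Banach algebras.

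To our knowledge, no classical operator on a Banach algebra was known to have a closed hypercyclic algebra. We show that many do, and that the answer is again given by spectral conditions. All the closed algebras obtained below are infinite-dimensional.

\subsection{Closed hypercyclic algebras in the Wiener algebra}

Endow $\ell_1$ with the Cauchy product. For a bounded sequence $w=(w_n)_{n\geq1}$ of nonzero complex numbers, let
\[ B_w(x_0,x_1,\dots)=(w_1x_1,w_2x_2,\dots),\qquad W_0=1,\quad W_n=w_1\cdots w_n. \]
The shift $B_w$ is hypercyclic if and only if $\sup|W_n|=\infty$, and mixing if and only if $|W_n|\to\infty$. It has a dense hypercyclic algebra as soon as it is hypercyclic \cite[Theorem 1.3]{BCP}. Whether there is a single weight for which it has a closed one is asked in \cite[Question 6.4]{BCP}. We obtain a characterization.

\begin{theorem}\label{thm:A}
Let $B_w$ be a mixing weighted shift on $\ell_1$ with $\liminf|w_n|\geq1$. The following assertions are equivalent.
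\begin{enumerate}[(i)]
\item $B_w$ supports a closed hypercyclic algebra.
\item $B_w$ has no eigenvalue of modulus greater than $1$.
\item $\liminf|w_1\cdots w_n|^{1/n}=1$.
\end{enumerate}
\end{theorem}

This covers every hypercyclic shift with $|w_n|\geq1$ and every mixing shift for which $|w_n|$ converges. The implication (i)$\Rightarrow$(ii) holds for all weights. The relevant part of the spectrum is not the same as in the linear problem: a shift may have both a hypercyclic subspace and a hypercyclic algebra without having a closed hypercyclic algebra (Example \ref{ex:sub}).

\subsection{Closed frequently hypercyclic algebras}

A vector is \emph{frequently hypercyclic} if its orbit visits each nonempty open set along a set of integers of positive lower density. Algebras of such vectors are hard to come by \cite{FG2,BCP}. For the weights $w_n=1+\lambda/n$, $\lambda>1$, there is none for the coordinatewise product \cite{FG2}. For the Cauchy product, \cite[Question 5.11]{BCP} asks whether there is at least an algebra of upper frequently hypercyclic vectors. Much more is true.

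\begin{theorem}\label{thm:B}
Let $\lambda>1$ and $w_n=1+\lambda/n$. There is a closed infinite-dimensional subalgebra of $\ell_1$, for the Cauchy product, all of whose nonzero elements are frequently hypercyclic for $B_w$. The same holds for every weight such that $W_n/n^\lambda$ has a finite nonzero limit.
\end{theorem}

The range of $\lambda$ is optimal: for $\lambda\leq1$ the shift is not even upper frequently hypercyclic \cite{BR}.

\subsection{Hypercyclic algebras of compact operators}

Let $H$ be a separable infinite-dimensional Hilbert space. For $T\in\cL(H)$, let $L_T:a\mapsto Ta$ act on the algebra $\cK(H)$ of compact operators. It is asked in \cite[Section 6.2]{BCP} whether $L_T$ can have a hypercyclic algebra, and it is shown there that the Baire criterion of that paper never applies to it. Here the answer is complete.

\begin{theorem}\label{thm:C}
Let $T\in\cL(H)$.
\begin{enumerate}[(i)]
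\item If $L_T$ is hypercyclic (resp.\ frequently hypercyclic), then it supports a hypercyclic (resp.\ frequently hypercyclic) algebra.
\item The union of all hypercyclic algebras of $L_T$ is nowhere dense in $\cK(H)$.
\item $L_T$ supports a closed hypercyclic algebra if and only if $T$ satisfies the hypercyclicity criterion and its essential spectrum $\sigma_e(T)$ meets the closed unit disc.
\end{enumerate}
\end{theorem}

By \cite{GLM}, the condition in (iii) says that $T$ satisfies the criterion and has a hypercyclic subspace.

\subsection{Organization of the paper}

The usual Baire arguments control the polynomials $P(u)$ in a generator $u$, but say nothing about their limits. We gain control of the limits by adding lacunary terms to $u$. They push the range of $u$ beyond the ranges of its Taylor polynomials. As a result, an initial segment of any element of the closed algebra comes from a function which is holomorphic on a strictly larger set, and Montel's theorem becomes available. Section \ref{sec:crit} turns this into a general criterion, and Section \ref{sec:ws} proves Theorem \ref{thm:A}. Section \ref{sec:fhc} proves Theorem \ref{thm:B}, by combining the same idea with a random series and an asymptotic chain rule. Section \ref{sec:K} is independent of the others and proves Theorem \ref{thm:C}. We end with some questions.

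\subsection{Notations}

We identify $h\in\ell_1$ with the function $h(z)=\sum_{j\geq0}h_jz^j$ on the closed unit disc $\Db$. Its norm is $\|h\|=\sum_j|h_j|$, and we set $\tau_r(h)=\sum_{j\geq r}|h_j|$. We write $h=O(z^M)$ if $h_j=0$ for $j<M$. For a Laurent series $b$, we let $\pi_+b=\sum_{j\geq0}b_jz^j$. The open disc with centre $0$ and radius $r$ is $D(0,r)$.

In a Banach algebra, $\cA(u)$ is the closure of $\{P(u):P\in\CC[z],\ P(0)=0\}$. If $\Omega\subset\CC$ is open, the holomorphic functional calculus $(g,a)\mapsto g(a)$ is jointly continuous in $g\in H(\Omega)$ and in $a$ with spectrum in $\Omega$. In $\ell_1$, the spectrum of $a$ is $a(\Db)$ and $g(a)=g\circ a$.

For compact sets $K,K'\subset\CC$ we put $\|P\|_K=\sup_K|P|$. We write $K\preceq K'$ if $\|P\|_K\leq\|P\|_{K'}$ for all polynomials $P$.

\section{A general criterion}\label{sec:crit}

\subsection{Enlarging the range}

That lacunary series have very large ranges is classical, see Salem and Zygmund \cite{SZ}. We need a simple stable form of this fact. Fix a polynomial $\phi$ without zeros in $\Db$; until Section \ref{sec:fhc} we take $\phi=1$. For $p\in\ell_1$ and $\Delta>0$, let
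\[ K(p,\Delta)=\{\phi(z)(p(z)+t):\ |z|\leq1,\ |t|\leq\Delta\}. \]

\begin{lemma}\label{lem:enlarge}
Let $p\in\ell_1$ and $0<\veps\leq\Delta$. If $M$ is large enough then, for all $q\in\ell_1$ with $\|q\|\leq\veps/6$,
\[ K(p,\Delta)\preceq K\big(p+\veps z^M+q,\ \Delta-2\veps/3\big). \]
\end{lemma}

\begin{proof}
By the maximum principle in each variable, it suffices to show that the second set contains $\phi(z)(p(z)+t)$ whenever $|z|=1$ and $|t|=\Delta$. Choose $\zeta\in\TT$ with $|\zeta-z|\leq\pi/M$ and $\zeta^M=t/\Delta$, and define $t'$ by
\[ \phi(z)(p(z)+t)=\phi(\zeta)\big(p(\zeta)+\veps\zeta^M+q(\zeta)+t'\big). \]
By uniform continuity, $t'=(1-\veps/\Delta)t-q(\zeta)+o(1)$ as $M\to\infty$, uniformly in $z$, $t$ and $q$. Hence $|t'|\leq\Delta-2\veps/3$ for large $M$.
\end{proof}

\begin{lemma}\label{lem:limit}
Assume that $p_l\to p_\infty$ in $\ell_1$, that $\Delta_l\to0$, and that the sets $K_l=K(p_l,\Delta_l)$ satisfy $K_l\preceq K_{l+1}$. Let $u=\phi p_\infty$. Then $\|P\|_{K_l}\leq\|P(u)\|$ for all $l$ and all polynomials $P$.
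\end{lemma}

\begin{proof}
For large $m$, $K_m$ lies in any given neighbourhood of $u(\Db)$. Therefore $\|P\|_{K_l}\leq\limsup_m\|P\|_{K_m}\leq\|P\|_{u(\Db)}\leq\|P(u)\|$.
\end{proof}

\subsection{A criterion to get closed hypercyclic algebras}

Condition (a) below asks the powers of $T$ to be bounded near long arithmetic progressions. Condition (b) says that $T^{N_i}$ only sees the linear term of a small perturbation of high degree.

\begin{theorem}\label{thm:crit}
Let $T\in\cL(\ell_1)$ satisfy the following two conditions.
\begin{enumerate}[(a)]
\item There is $C>0$ such that, for all $n,J\geq1$, there are arbitrarily large $M$ with $\|T^mz^{jM+k}\|\leq C$ for all $m\leq n$, $1\leq j\leq J$ and $0\leq k\leq J$.
\item There are integers $N_i\to\infty$, scalars $\kappa_i\to0$ and an operator $\Gamma\in\cL(\ell_1)$ with dense range such that, for every Laurent polynomial $v$ and all $R>1$, $\rho>0$,
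\[ T^{N_i}\big(G(z,\kappa_iz^{N_i}v(z))\big)\longrightarrow\Gamma\pi_+\big(v\,\partial_tG(\cdot,0)\big), \]
uniformly over the holomorphic functions $G(z,t)$ bounded by $1$ on $D(0,R)\times D(0,\rho)$.
\end{enumerate}
Then $T$ supports a closed hypercyclic algebra.
\end{theorem}

We first show how to reach an open set with a whole compact family of functions.

\begin{lemma}\label{lem:hit}
Assume (b). Let $p$ be a nonconstant polynomial, let $\Omega\supset p(\Db)$ be open and connected, and let $\cG\subset H(\Omega)$ be a compact set containing no constant function. Let $V\subset\ell_1$ be open and nonempty, $\eta>0$ and $M\geq1$. There are a polynomial $q=O(z^M)$ with $\|q\|<\eta$ and an integer $n_0$ such that, for each $g\in\cG$, $T^ng(p+q)\in V$ for some $n\leq n_0$.
\end{lemma}

\begin{proof}
Let $g\in\cG$. The function $F=g'(p)$ is holomorphic near $\Db$ and is not identically zero. Pick $r>1$, close to $1$, such that $F$ has no zero on $\{|z|=r\}$. If $y$ is a polynomial, the partial sums $v$ of the Laurent series of $y/F$ on this circle satisfy
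\[ \|\pi_+(vF)-y\|\leq\sum_{k\in\ZZ}|(vF-y)_k|r^k\to0. \]
As $\Gamma$ has dense range, there is a Laurent polynomial $v$ with $\Gamma\pi_+(vg'(p))\in V$. This remains true after a small change of $g$ in $H(\Omega)$ and of $p$ in $\ell_1$. By compactness, there are compact sets $\cG_1,\dots,\cG_d$ with union $\cG$, Laurent polynomials $v_1,\dots,v_d$ and $\eta_0\in(0,\eta)$ such that
\[ (p+q)(\Db)\subset\Omega\quad\text{and}\quad\Gamma\pi_+\big(v_sg'(p+q)\big)\in V\qquad(g\in\cG_s,\ \|q\|<\eta_0). \]
Let $Q$ be the set of polynomials $q=O(z^M)$ with $\|q\|<\eta_0$, with the topology of $\ell_1$, and let
\[ Q_s=\{q\in Q:\ \exists n,\ \forall g\in\cG_s,\ T^ng(p+q)\in V\}. \]
Since $\cG_s$ is compact, $Q_s$ is open in $Q$. It is also dense. Indeed, given $q\in Q$, the functions $G(z,t)=g(p(z)+q(z)+t)$, $g\in\cG_s$, are uniformly bounded on some $D(0,R)\times D(0,\rho)$ with $R>1$. The corresponding limits in (b), for $v=v_s$, form a compact subset of $V$. Hence $q+\kappa_iz^{N_i}v_s\in Q_s$ for large $i$. Any $q\in Q_1\cap\dots\cap Q_d$ has the required property.
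\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $(y_l)$ be dense in $\ell_1$, $\Delta_l=2^{-l}$ and $\veps_l=\frac34\Delta_{l-1}$. Starting from $p_0=z$ and $n_0=M_0=1$, we construct increasing sequences of integers $(M_l)$, $(n_l)$ and polynomials
\[ p_l=p_{l-1}+\veps_lz^{M_l}+q_l,\qquad q_l=O(z^{M_l}),\quad\|q_l\|\leq\veps_l/6. \]
The set $\Omega_l=p_{l-1}(\Db)+D(0,\Delta_{l-1})$ is open and connected, and it contains $p_l(\Db)$ and $0$. We put
\begin{gather*}
\cB_l=\{g\in H(\Omega_l):|g|\leq l\},\qquad\cG_l=\Big\{g\in\cB_l:\max_{1\leq j\leq l}|g^{(j)}(0)|\geq1/l\Big\},\\
E_l=\{j:\ \|T^mz^j\|>C\text{ for some }m\leq n_{l-1}\},\qquad\Lambda_l=\max(1,\|T\|)^{n_l}.
\end{gather*}
The sets $\cB_l$ and $\cG_l$ are compact by Montel's theorem. We require that, for $l\geq1$:
\begin{enumerate}[(1)]
\item $K(p_{l-1},\Delta_{l-1})\preceq K(p_l,\Delta_l)$;
\item $\sum_{j\in E_l,\,j\geq M_l}|g(p_l)_j|\leq2^{-l}/\Lambda_{l-1}$ for all $g\in\cB_l$;
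\item for each $g\in\cG_l$ there is $n\leq n_l$ with $\|T^ng(p_l)-y_l\|<1/l$;
\item $\tau_{M_{l+1}}(g(p_l))\leq2^{-l}/\Lambda_l$ for all $g\in\cB_l$.
\end{enumerate}

Assume that $p_{l-1}$ and $n_{l-1}$ are known. Fix $\rho\in(\veps_l,\Delta_{l-1})$. There is $R>1$ such that, for all $g\in\cB_l$, the function $g(p_{l-1}(z)+t)=\sum c_{j,k}t^jz^k$ is holomorphic and bounded by $l$ on $D(0,R)\times D(0,\rho)$. Thus $|c_{j,k}|\leq l\rho^{-j}R^{-k}$, and there is $J$, independent of $g$, with
\[ \sum_{\max(j,k)>J}|c_{j,k}|\veps_l^j\leq2^{-l-1}/\Lambda_{l-1}. \]
Choose $M_l>\max(J,M_{l-1},\deg p_{l-1})$ given by (a) for $n_{l-1}$ and $J$. We take it so large that Lemma \ref{lem:enlarge} gives (1) and that, if $l\geq2$, (4) holds at rank $l-1$. The latter is possible because $\{g(p_{l-1}):g\in\cB_{l-1}\}$ is compact in $\ell_1$. In the expansion
\[ g(p_{l-1}+\veps_lz^{M_l})=\sum_{j,k}c_{j,k}\veps_l^jz^{jM_l+k}, \]
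the exponents with $j,k\leq J$ are either smaller than $M_l$ or outside $E_l$. So (2) holds with half the bound when $q_l=0$. By compactness of $\cB_l$, it holds for every sufficiently small $q_l$. Lemma \ref{lem:hit} now provides such a $q_l$, and $n_l>n_{l-1}$, satisfying (3).

Let $u=\lim p_l$. Take a nonzero $h\in\cA(u)$ and write $h=\lim_kP_k(u)$ with $P_k(0)=0$. By Lemma \ref{lem:limit}, $(P_k)$ converges uniformly on $\bigcup_l\Omega_l$ to a holomorphic function $g$ with $|g|\leq\|h\|$. We have $g(0)=0$ and $h=g\circ u$ near $0$, so $g$ is not constant near $0$. Hence $g\in\cG_l$ for all large $l$. Moreover $P_k(u)-P_k(p_i)=O(z^{M_{i+1}})$, so that
\[ h-g(p_i)=O(z^{M_{i+1}})\qquad(i\geq1). \]
Let $l$ be large and let $n\leq n_l$ be given by (3). Using (4), and then (2) at each rank $i>l$, we get
\begin{align*}
\|T^n(h-g(p_l))\|&\leq\Lambda_l\,\tau_{M_{l+1}}(g(p_l))+\sum_{i>l}\ \sum_{M_i\leq j<M_{i+1}}|h_j|\,\|T^nz^j\|\\
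&\leq2^{-l}+C\tau_{M_{l+1}}(h)+\sum_{i>l}2^{-i}.
\end{align*}
This tends to $0$ with $l$. So the distance from $y_l$ to the orbit of $h$ tends to $0$, and $h$ is hypercyclic.
\end{proof}

\section{Weighted shifts on the Wiener algebra}\label{sec:ws}

We shall use constantly that $B_w^nz^m=(W_m/W_{m-n})z^{m-n}$ for $m\geq n$, and that $B_w^nz^m=0$ for $m<n$.

\subsection{Existence of closed hypercyclic algebras}

Put $s_L=\sum_{n\leq L}\log^+|w_n|$. The following statement is more general than what Theorem \ref{thm:A} requires.

\begin{theorem}\label{thm:exist}
Let $w$ be a bounded weight with $\inf|w_n|>0$, $\inf|W_n|>0$, $\sup|W_n|=\infty$ and $\liminf s_L/L=0$. Then $B_w$ supports a closed hypercyclic algebra.
\end{theorem}

The times $N_i$ will be chosen in the same way as the central index of a power series. Let $C_0=1/\inf|W_n|\geq1$ and $\Lambda=\max(1,\sup|\log|w_n||)$.

\begin{lemma}\label{lem:times}
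Under these assumptions, for each $\delta\in(0,1)$ there are $N\geq1$, $\alpha\geq1/\delta$ and $\beta\in(0,\delta]$ such that
\[ \log|W_N|=\alpha+\beta N\leq\delta N\qquad\text{and}\qquad\|B_w^Nz^m\|\leq C_0e^{\alpha+\beta m}\quad(m\geq0). \]
\end{lemma}

\begin{proof}
Put $a_n=\log|W_n|$. Choose $n_1$ with $a_{n_1}\geq1/\delta+1$ and $\delta n_1/2\geq1/\delta+\Lambda+1$, and let $\beta=\min(\delta/2,1/n_1)$. Choose $L\geq n_1$ with $s_L\leq\beta^2L/\Lambda$. Let $n_0$ be the largest integer of $[0,L]$ with $a_{n_0}\geq\delta n_0$. Since $a_L\leq s_L<\delta L$, we have $n_0<L$. Let
\[ \alpha=\max_{n_0<n\leq L}(a_n-\beta n), \]
and let $N$ realize the maximum. Then $a_N=\alpha+\beta N<\delta N$. If $n_0<n_1$, then $\alpha\geq a_{n_1}-1\geq1/\delta$. Otherwise, $\alpha\geq a_{n_0+1}-\beta(n_0+1)\geq\delta n_0/2-\Lambda-1\geq1/\delta$.

For $N\leq m\leq L$ we have $\|B_w^Nz^m\|\leq C_0e^{a_m}\leq C_0e^{\alpha+\beta m}$. Finally $\beta N\leq a_N\leq s_L$ gives $\Lambda N\leq\beta L$. So, for $m>L$, $\|B_w^Nz^m\|\leq e^{\Lambda N}\leq e^{\beta m}$.
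\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We check the conditions of Theorem \ref{thm:crit}.

(a) Fix $n$ and $J$. The set $S=\{i:|w_i|>1+1/n\}$ has at most $s_L/\log(1+1/n)$ elements in $[1,L]$. Call $M$ bad if $[jM-n,jM+J]$ meets $S$ for some $1\leq j\leq J$. Each element of $S$ accounts for at most $J(n+J+1)$ bad integers. So the number of bad $M\leq L/(2J)$ is $O(s_L)$, and there are arbitrarily large $M$ which are not bad. For these, (a) holds with $C=e$, since $(1+1/n)^n\leq e$.

(b) Apply Lemma \ref{lem:times} with $\delta=\delta_i\to0$. This gives $N_i$, $\alpha_i$, $\beta_i$, with $N_i\geq\delta_i^{-2}$. Put $\kappa_i=1/W_{N_i}$, so that $|\kappa_i|e^{\beta_iN_i}=e^{-\alpha_i}$. The numbers $\gamma_{i,k}=W_{N_i+k}/(W_{N_i}W_k)$ satisfy
\[ e^{-\Lambda k}/|W_k|\leq|\gamma_{i,k}|\leq C_0e^{\beta_ik}. \]
Passing to a subsequence, we may assume that $\gamma_{i,k}\to\gamma_k$ for each $k$, with $0<|\gamma_k|\leq C_0$. The diagonal operator $\Gamma z^k=\gamma_kz^k$ is bounded and has dense range.

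Let $v$, $R$, $\rho$ and $G=\sum_jG_j(z)t^j$ be as in (b), so that $|(G_j)_k|\leq\rho^{-j}R^{-k}$. We drop the index $i$ and estimate the images by $B_w^N$ of the terms $G_j\,(\kappa z^Nv)^j$.

For $j=0$, note that $\alpha+\beta m\leq\delta m$ when $m\geq N$. Hence $\|B_w^NG_0\|\leq C_0\sum_{m\geq N}(e^\delta/R)^m$, which tends to $0$.

For $j=1$, the image is $\sum_{k\geq0}\gamma_{i,k}(vG_1)_kz^k$, and $|(vG_1)_k|\leq C_1R^{-k}$ with $C_1$ independent of $G$. By dominated convergence it tends to $\Gamma\pi_+(vG_1)$, uniformly in $G$.

For $j\geq2$, we use the submultiplicative norm $|b|_\beta=\sum_k|b_k|e^{\beta k}$. For large $i$ we have $|G_j|_\beta\leq C_2\rho^{-j}$ and $|v|_\beta\leq C_2$, with $C_2$ independent of $i$, $j$ and $G$. Therefore
\[ \sum_{j\geq2}\big\|B_w^N\big(G_j\,(\kappa z^Nv)^j\big)\big\|\leq C_0C_2e^\alpha\sum_{j\geq2}\big(C_2e^{-\alpha}/\rho\big)^j=O(e^{-\alpha}). \]
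This tends to $0$, which proves (b).
\end{proof}

\subsection{An obstruction}

The next lemma is a weak form of a result of M\"uller and Vr\v sovsk\'y \cite{MV}.

\begin{lemma}\label{lem:plank}
Let $S_n:A\to Y$ be operators between Banach spaces with $\liminf\|S_n\|^{1/n}>1$. There is $x\in A$ with $\|S_nx\|\to\infty$.
\end{lemma}

\begin{proof}
Choose unit vectors $x_n$ and $\theta>1$ with $\|S_nx_n\|\geq\theta^n$ for large $n$. Let $x=\sum t_nn^{-2}x_n$, where the $t_n$ are independent and uniform on $[0,1]$. Given the other variables, the inequality $\|S_nx\|\leq n$ confines $t_n$ to an interval of length at most $2n^3\theta^{-n}$. We conclude by the Borel--Cantelli lemma.
\end{proof}

\begin{theorem}\label{thm:obstr}
If $w$ is a bounded weight with $\liminf|W_n|^{1/n}>1$, then $B_w$ supports no closed hypercyclic algebra.
\end{theorem}

\begin{proof}
Suppose that $A$ is one. It contains a nonconstant function $u$, hence the nonzero function $v=u^2-u(0)u$, which vanishes at $0$. After scaling, $\max_{\Db}|v|=1$. The function $\mu(s)=\log\max_{|z|=e^s}|v(z)|$ is convex and continuous on $(-\infty,0]$, and $\mu(0)=0$. Since $v(0)=0$, we have $\mu'\geq1$ wherever $\mu'$ exists.

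Let $\theta>1$ satisfy $|W_n|\geq\theta^n$ for large $n$, and let $b=\sup|w_n|>1$. Fix $\veps\in(0,1/4)$ with $\theta b^{-3\veps}e^{-4\veps}>1$. Choose $s<0$ such that $\mu(s)>-\veps$ and $\kappa=\mu'(s)$ exists. For a small $\sigma>0$ we have $\mu(s\pm\sigma)-\mu(s)<\pm\sigma\kappa+\sigma\veps$. Cauchy's inequalities give
\[ |(v^m)_j|e^{js}\leq e^{m\mu(s\pm\sigma)\mp j\sigma}. \]
We use the upper sign for $j\geq m(\kappa+\veps)$ and the lower sign for $j\leq m(\kappa-\veps)$. These indices therefore contribute $o(e^{m\mu(s)})$ to the sum $\sum_j|(v^m)_j|e^{js}$, which is at least $e^{m\mu(s)}$. Together with the spectral radius formula, this gives, for large $m$,
\[ \sum_{|j-m\kappa|<m\veps}|(v^m)_j|\geq\tfrac12e^{-m\veps}\geq\tfrac12e^{-2m\veps}\|v^m\|. \]
Let $n$ be large and $m=\lceil n/(\kappa-\veps)\rceil\leq2n$. The indices of the last sum lie in $[n,(1+3\veps)n]$, where $|W_j/W_{j-n}|\geq\theta^nb^{-3\veps n}$. Hence
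\[ \|B_w^nv^m\|\geq\tfrac12\big(\theta b^{-3\veps}e^{-4\veps}\big)^n\|v^m\|. \]
By Lemma \ref{lem:plank}, $A$ contains a vector whose orbit tends to infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $|W_n|\to\infty$, we have $\liminf|W_n|^{1/n}\geq1$. A number $\mu$ is an eigenvalue of $B_w$ exactly when $\sum|\mu|^n/|W_n|<\infty$, so (ii) and (iii) are equivalent. Theorem \ref{thm:obstr} shows that (i) implies (iii). Finally, $\liminf|w_n|\geq1$ gives $\inf|w_n|>0$ and $s_L=\log|W_L|+o(L)$. Under (iii), Theorem \ref{thm:exist} therefore applies.
\end{proof}

\begin{example}\label{ex:sub}
Let $w_n=1$ on the intervals $[2^k,2^k+k]$ and $w_n=2$ elsewhere. The normalized indicator functions of these intervals show that $1\in\sigma_e(B_w)$. So $B_w$ has a hypercyclic subspace by \cite{GLM}, and it has a dense hypercyclic algebra by \cite{BCP}. As $W_n^{1/n}\to2$, it has no closed hypercyclic algebra.
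\end{example}

\section{A closed frequently hypercyclic algebra}\label{sec:fhc}

In this section $T=B_w$, where $W_n/n^\lambda$ has a finite nonzero limit and $\lambda>1$. This includes $w_n=1+\lambda/n$. The letter $C$ denotes constants which depend only on $w$ and on the objects $\xi$, $\phi$, $\chi$ fixed below. We have $w_n\to1$ and
\begin{equation}\label{eq:norm}
\|T^nz^m\|\leq C\Big(\frac m{m-n+1}\Big)^\lambda\qquad(m\geq n\geq1).
\end{equation}
We measure orbits by the continuous and subadditive functions
\[ d_N(h)=\frac1N\sum_{N\leq n<2N}\min(1,\|T^nh\|). \]
By \eqref{eq:norm}, $\sum_{N\leq n<2N}\|T^nz^m\|\leq CN^\lambda$ for all $m$, and $\|T^nz^m\|\leq C$ if $m\geq2n$. Hence
\begin{align}
d_N(h)&\leq CN^{\lambda-1}\tau_N(h),\label{eq:d1}\\
d_N(h)&\leq C\|h\|\quad\text{if }h=O(z^{4N}).\label{eq:d2}
\end{align}
If $d_N(h-h')\to0$, then for each $r>0$ the set $\{n:\|T^n(h-h')\|\geq r\}$ has density zero. In that case $h$ is frequently hypercyclic as soon as $h'$ is.

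The plan is to build a large space of frequently hypercyclic vectors, and then a function $u$ such that every nonzero $h\in\cA(u)$ is close, in this sense, to one of them.

\subsection{A random series}

Let $\cD$ be the Banach space of those $h\in\ell_1$ for which
\[ \|h\|_{\cD}=\sup_{r\geq0}(r+1)^{\lambda-1}\tau_r(h)<\infty. \]
By \eqref{eq:d1}, $d_N(h)\leq C\|h\|_{\cD}$. Let $\cE$ be the Banach algebra of the functions $\Phi=\sum_{l\in\ZZ}\Phi_lz^l$ on $\TT$ with
\[ |\Phi|_*=\sum_l|\Phi_l|\big(1+\max(0,-l)\big)<\infty. \]
It contains $\ell_1$ isometrically. Let $\xi=(\xi_n)_{n\in\ZZ}$ vanish for $n<0$ and satisfy $\sum_{n<N}|\xi_n|\leq CN$ for $N\geq1$. For $\Phi\in\cE$, we put
\[ \Xi\Phi=\sum_{n\geq0}\frac{(\Phi*\xi)_n}{W_n}z^n,\qquad\text{where }(\Phi*\xi)_n=\sum_l\Phi_l\xi_{n-l}. \]
We have $\sum_{0\leq n<N}|(\Phi*\xi)_n|\leq CN|\Phi|_*$. Summing over dyadic blocks, we obtain
\begin{equation}\label{eq:Xi}
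\|\Xi\Phi\|_{\cD}\leq C|\Phi|_*.
\end{equation}

Gaussian series are a standard source of frequently hypercyclic vectors \cite{BG,Nik}. We need a single realization that works for all $\Phi$.

\begin{lemma}\label{lem:random}
One can choose $\xi$ so that $\Xi\Phi$ is frequently hypercyclic for every nonzero $\Phi\in\cE$.
\end{lemma}

\begin{proof}
Let $(\zeta_n)_{n\in\ZZ}$ be independent standard complex Gaussian variables, and put $\xi_n=\zeta_n$ for $n\geq0$. Almost surely $\sum_{n<N}|\xi_n|=O(N)$. For $\Phi\in\cE$, the random vectors
\[ Z_n(\Phi)=\sum_{k\geq0}\frac{(\Phi*\zeta)_{n+k}}{W_k}z^k \]
form a stationary ergodic sequence in $\ell_1$, and $\mathbb E\|Z_0(\Phi)\|\leq C|\Phi|_*$.

If $\Phi\neq0$, the law of $Z_0(\Phi)$ has full support. Indeed, it is a centred Gaussian measure, so it suffices to check that no nonzero functional $(\beta_k)\in\ell_\infty$ has variance zero. Put $b=\sum_k\beta_kW_k^{-1}z^k\in\ell_1$. The variance is $\int_\TT|b(z)\Phi(1/z)|^2$, and it is positive because $b$ cannot vanish on an arc.

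If $\Psi$ is a Laurent polynomial, then $T^n\Xi\Psi=Z_n(\Psi)$ for large $n$. By Birkhoff's theorem, we may fix a realization such that $\{n:T^n\Xi\Psi\in U\}$ has density $\mathbb P(Z_0(\Psi)\in U)$ for all $\Psi$ with coefficients in $\mathbb Q+i\mathbb Q$ and all open balls $U$ with rational radius and centre in a fixed countable dense set.

Let now $\Phi\neq0$, let $y$ be one of these centres, and let $r\in(0,1)$ be rational. Then $\delta=\mathbb P(\|Z_0(\Phi)-y\|<r)$ is positive. If $\Psi$ is as above and close enough to $\Phi$, then $\mathbb P(\|Z_0(\Psi)-y\|<2r)\geq\delta/2$. Also, by \eqref{eq:d1} and \eqref{eq:Xi}, the set $\{n:\|T^n\Xi(\Phi-\Psi)\|\geq r\}$ then has upper density at most $\delta/4$. So $\{n:\|T^n\Xi\Phi-y\|<3r\}$ has lower density at least $\delta/4$.
\end{proof}

We now fix $\phi(z)=(10+9z)/19$. It has no zero in $\Db$, and $\phi(1)=1$, $\phi(-1)=1/19$. We also fix a nonzero $\chi\in\mathcal C^\infty(\TT)$ supported in an arc where $|\phi|\leq1/10$. The $\mathcal C^2$ norm dominates $|\cdot|_*$, so
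\begin{equation}\label{eq:chi}
|\chi\phi^m|_*\leq C8^{-m}.
\end{equation}
Finally we fix $\xi$ as in Lemma \ref{lem:random} and set $f=\Xi\chi-(\Xi\chi)(0)$. Multiplying $\xi$ by a small positive constant, we may assume that $\|f\|\leq1$.

\subsection{An asymptotic chain rule}

This subsection adapts an idea of Chover, Ney and Wainger \cite{CNW} on functions of sequences with slowly decaying tails. For $a,b\in\ell_1$ we have
\begin{equation}\label{eq:prod}
\tau_r(ab)\leq\|a\|\tau_{r/2}(b)+\|b\|\tau_{r/2}(a).
\end{equation}
So $\cD$ is a Banach algebra for an equivalent norm, and $\|a^{2m}\|_{\cD}\leq C\|a^m\|\,\|a^m\|_{\cD}$. It follows that the spectral radius of $a$ in $\cD$ is at most $\|a\|$. Hence the characters of $\cD$ extend to $\ell_1$, and the spectrum of $a$ in $\cD$ is $a(\Db)$.

Put $[h]_r=\sup_{s\geq r}s^{\lambda-1}\tau_s(h)$ and $[h]=\lim_{r\to\infty}[h]_r$. These seminorms are bounded by $\|h\|_{\cD}$. Thus $\cD_0=\{h\in\cD:[h]=0\}$ is closed, and $[h]_r\to0$ uniformly on the compact subsets of $\cD_0$.

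We say that $h\in\cD$ \emph{has symbol} $F\in\ell_1$ if $h-\Xi(\chi F)\in\cD_0$. Polynomials have symbol $0$, and $f$ has symbol $1$.

\begin{lemma}\label{lem:leibniz}
If $a$ and $b$ have symbols $F$ and $G$, then $ab$ has symbol $aG+bF$.
\end{lemma}

\begin{proof}
For $n\geq1$, the $n$th coefficient of $z\,\Xi\Phi$ is $w_n$ times that of $\Xi(z\Phi)$. As $w_n\to1$, the difference of these two functions lies in $\cD_0$. Since $z\cD_0\subset\cD_0$, the lemma holds when $a$ or $b$ is a polynomial.

In general, write $a=a_0+a'$ and $b=b_0+b'$, where $a_0,b_0$ are Taylor polynomials. Then $ab-a'b'=a_0b+b_0a-a_0b_0$ has symbol $a_0G+b_0F$. By \eqref{eq:prod} and \eqref{eq:Xi},
\[ \big[ab-\Xi(\chi(aG+bF))\big]\leq C\big(\|a'\|\,[b]+\|b'\|\,[a]+\|a'\|\,\|G\|+\|b'\|\,\|F\|\big). \]
The right-hand side can be made arbitrarily small.
\end{proof}

For $p\in\ell_1$ and a polynomial $P$, we write
\[ P\big(\phi\cdot(p+t)\big)=\sum_{j\geq0}c_j(P,p)t^j,\qquad\Phi(P,p)=\chi\,c_1(P,p)=\chi\phi P'(\phi p). \]
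Thus $c_j(P,p)=\phi^jP^{(j)}(\phi p)/j!$. We call $p$ \emph{admissible} if $p-f$ is a polynomial. In that case Lemma \ref{lem:leibniz} shows that
\begin{equation}\label{eq:symbol}
c_j(P,p)\ \text{ has symbol }\ (j+1)c_{j+1}(P,p).
\end{equation}

If $P(t)=\sum\gamma_mt^m$, then $\Phi(P,p)=\sum m\gamma_m(\chi\phi^m)p^{m-1}$ and $|\gamma_m|\leq\|P\|_{\Db}$. So, by \eqref{eq:chi}, for all $p,p'\in\ell_1$ of norm at most $4$,
\begin{equation}\label{eq:Phi}
|\Phi(P,p)|_*\leq C\|P\|_{\Db},\qquad|\Phi(P,p)-\Phi(P,p')|_*\leq C\|P\|_{\Db}\,\|p-p'\|.
\end{equation}
This is the purpose of $\phi$ and $\chi$. The range of $u$ will be large near $z=1$, whereas $\chi$ only sees an arc on which $u$ is small.

\subsection{Adding a lacunary term}

A lacunary term of small size changes the orbits very little, outside a set of times of small density. It is essential below that $\veps_0$ does not depend on $s$.

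\begin{lemma}\label{lem:spike}
Let $p$ be admissible, let $\Delta,\eta>0$, and let $\cB$ be the set of polynomials $P$ with $\|P\|_{K(p,\Delta)}\leq1$. There is $\veps_0>0$ with the following property. If $0<\veps\leq\veps_0$, if $s$ is a polynomial with $\|s\|\leq3\Delta/4$ and if $M$ is large enough, then for all $P\in\cB$ and all $N\geq M/4$,
\[ \tau_M\big(P(\phi\cdot(p+s))\big)\leq\eta,\qquad d_N\Big(P\big(\phi\cdot(p+s+\veps z^M)\big)-\Xi\Phi(P,p+s)\Big)\leq\eta. \]
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of $K(p,\Delta)$. By Montel's theorem, $\cB$ is relatively compact in $H(\Omega)$. Let $s$ be a polynomial and let $\rho>0$ satisfy $\|s\|+\rho<\Delta$. For $|t|\leq\rho$, the spectrum of $\phi\cdot(p+s+t)$ in $\cD$ lies in $\Omega$. By continuity of the functional calculus and Cauchy's formula in $t$, each set $\{c_j(P,p+s):P\in\cB\}$ is relatively compact in $\cD$, and
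\begin{equation}\label{eq:cD}
\|c_j(P,p+s)\|_{\cD}\leq C_{s,\rho}\,\rho^{-j}\qquad(P\in\cB).
\end{equation}
The first inequality of the lemma follows from this compactness for $j=0$.

Taking $s=0$ and $\rho=15\Delta/16$ in \eqref{eq:cD}, we find $C_1$ such that
\[ \|P(\phi\cdot(p+b))\|\leq\sum_j\|c_j(P,p)\|\,\|b\|^j\leq C_1\qquad(P\in\cB,\ \|b\|\leq7\Delta/8). \]
Let $\|s\|\leq3\Delta/4$ and write $c_j=c_j(P,p+s)$. Cauchy's formula on $|t|=\Delta/8$ gives
\begin{equation}\label{eq:c1}
\|c_j\|\leq C_1(8/\Delta)^j,
\end{equation}
where $C_1$ does not depend on $s$.

Let $\sigma\in(0,1/4)$ and $\veps\leq\Delta/16$. Write $c_j=c_j'+c_j''$, where $c_j'$ collects the terms of degree less than $\sigma M$. The vector to be estimated is $h_0+h'+h''$, with
\[ h_0=c_0-\Xi(\chi c_1),\qquad h'=\sum_{j\geq1}\veps^jz^{jM}c_j',\qquad h''=\sum_{j\geq1}\veps^jz^{jM}c_j''. \]
All the $o(1)$ below are taken as $M\to\infty$, for fixed $s$, $\sigma$, $\veps$, and are uniform in $P\in\cB$ and $N\geq M/4$.

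By \eqref{eq:symbol}, $h_0$ stays in a compact subset of $\cD_0$. So $d_N(h_0)=o(1)$ by \eqref{eq:d1}.

For large $M$, the proportion of integers $n\in[N,2N)$ within distance $\sigma M$ of $M\ZZ$ is at most $C\sigma$. Let $n$ be any other integer of this interval. If $z^m$ occurs in $z^{jM}c_j'$ and $m\geq n$, then $m-n\geq\sigma M$ and $m\leq2jM$. By \eqref{eq:norm},
\[ d_N(h')\leq C\sigma+C\sigma^{-\lambda}\sum_{j\geq1}j^\lambda\veps^j\|c_j\|. \]

Next, $\tau_N(z^{jM}c_j'')=\tau_r(c_j)$ with $r=\max(N-jM,\sigma M)$. Considering separately the cases $N\geq2jM$ and $N<2jM$, we see that $r\geq\sigma N/(2j)$. By \eqref{eq:d1},
\[ d_N(h'')\leq C\sum_{j\geq1}\veps^j(2j/\sigma)^{\lambda-1}[c_j]_{\sigma M}. \]
For each $j$, compactness, \eqref{eq:symbol} and \eqref{eq:Xi} give $[c_j]_{\sigma M}\leq C(j+1)\|c_{j+1}\|+o(1)$. The series is dominated thanks to \eqref{eq:cD} with $\rho=\Delta/8$. Altogether,
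\[ d_N(h_0+h'+h'')\leq C\sigma+C\sigma^{-\lambda}\sum_{j\geq1}j^\lambda\veps^j\big(\|c_j\|+\|c_{j+1}\|\big)+o(1). \]
We first choose $\sigma$ so that the first term is at most $\eta/3$. By \eqref{eq:c1}, we can then choose $\veps_0\leq\Delta/16$, independently of $s$, so that the second term is at most $\eta/3$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We start from $p_0=f$ and $\Delta_0=2$. Taking $z=1$, we see that $\Db\subset K(p_0,\Delta_0)$. We shall define
\[ p_i=p_{i-1}+\veps_iz^{M_i},\qquad\Delta_i=\Delta_{i-1}-2\veps_i/3, \]
where $(M_i)$ is an increasing sequence of positive integers. The steps $i$ are grouped into successive stages $l=1,2,\dots$

Let $(p,\Delta)$ be the pair reached at the beginning of stage $l$. Apply Lemma \ref{lem:spike} to it with $\eta=1/l$, and choose $L\geq2$ such that $\veps=3\Delta/(4L)\leq\veps_0$. The stage consists of $L$ steps, for which we set $\veps_i=\veps$ and $\eta_i=1/l$. At step $i$, we take $M_i$ so large that Lemma \ref{lem:spike} applies with $s=p_{i-1}-p$, and that Lemma \ref{lem:enlarge} gives $K(p_{i-1},\Delta_{i-1})\preceq K(p_i,\Delta_i)$.

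Each stage divides $\Delta$ by $2$. So $\Delta_i\to0$, $\sum\veps_i=3$ and $\|p_i\|\leq4$. Let $p_\infty=\lim p_i$ and $u=\phi p_\infty$. Then $u(0)=0$. By Lemma \ref{lem:limit},
\begin{equation}\label{eq:dom}
\|P\|_{\Db}\leq\|P\|_{K(p_i,\Delta_i)}\leq\|P(u)\|
\end{equation}
for all $i$ and all polynomials $P$. In particular $u$ is not constant, so $\cA(u)$ is infinite-dimensional.

Let $\|P(u)\|\leq1$ and $M_i\leq4N<M_{i+1}$. By \eqref{eq:dom}, $P$ belongs to the set $\cB$ of every stage. We write $P(u)-\Xi\Phi(P,p_\infty)$ as the sum of
\[ P(u)-P(\phi p_i),\qquad P(\phi p_i)-\Xi\Phi(P,p_{i-1}),\qquad\Xi\big(\Phi(P,p_{i-1})-\Phi(P,p_\infty)\big). \]
The first term is $O(z^{M_{i+1}})$. By the choice of $M_{i+1}$, its norm is at most $\tau_{M_{i+1}}(P(u))+\eta_{i+1}$, and we apply \eqref{eq:d2} to it. For the second term $d_N\leq\eta_i$, by the choice of $M_i$. The third is controlled by \eqref{eq:Xi} and \eqref{eq:Phi}. Hence
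\begin{equation}\label{eq:final}
d_N\big(P(u)-\Xi\Phi(P,p_\infty)\big)\leq C\big(\tau_{M_{i+1}}(P(u))+\eta_i+\|p_\infty-p_{i-1}\|\big).
\end{equation}

Now let $h\in\cA(u)$ with $0<\|h\|<1$, and write $h=\lim P_k(u)$ with $P_k(0)=0$. By \eqref{eq:dom} and \eqref{eq:Phi}, $(P_k)$ converges uniformly on $\Db$ to a function $g$, and $\Phi(P_k,p_\infty)$ converges in $\cE$ to a function $\Phi$. Letting $k\to\infty$ in \eqref{eq:final} for fixed $N$, we obtain
\[ d_N(h-\Xi\Phi)\leq C\big(\tau_{M_{i+1}}(h)+\eta_i+\|p_\infty-p_{i-1}\|\big)\qquad(M_i\leq4N<M_{i+1}). \]
Thus $d_N(h-\Xi\Phi)\to0$.

It remains to check that $\Phi\neq0$. Since $g(0)=0$ and $h=g\circ u$ near $0$, $g$ is not constant. On the support of $\chi$ we have $|u|\leq2/5$ and $\Phi=\chi\phi g'(u)$. If $\Phi$ were zero, $u$ would map an arc into the discrete zero set of $g'$. Then $u$ would be constant on that arc, hence on $\Db$, which is false. By Lemma \ref{lem:random}, $\Xi\Phi$ is frequently hypercyclic. So is $h$, and so are its nonzero multiples.
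\end{proof}

\section{Hypercyclic algebras in the ideal of compact operators}\label{sec:K}

We fix an orthonormal basis $(e_n)_{n\geq1}$ of $H$. Recall that $T$ satisfies the hypercyclicity criterion along an increasing sequence $(n_k)$ if there are dense sets $X_0,Y_0$ and maps $S_k:Y_0\to H$ such that $T^{n_k}x\to0$, $S_ky\to0$ and $T^{n_k}S_ky\to y$ for $x\in X_0$ and $y\in Y_0$. Then $L_T$ satisfies it along the same sequence, as one sees on the finite sums $\sum\langle\cdot,e_i\rangle x_i$ with all $x_i$ in $X_0$, or all in $Y_0$. Consequently, for each subsequence $(m_k)$ of $(n_k)$, the $a\in\cK(H)$ such that $\{T^{m_k}a\}$ is dense form a dense set. Conversely, if $a\in HC(L_T)$ then $(ae_1,ae_2)$ is hypercyclic for $T\oplus T$, so $T$ satisfies the criterion by \cite{BesPer}. These facts are well known \cite{BMP}, \cite[Chapter 8]{BM}. The link between $L_T$ and the hypercyclic subspaces of $T$ goes back to Chan \cite{Chan}.

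\subsection{The role of injectivity}

\begin{lemma}\label{lem:inj}
\begin{enumerate}[(i)]
\item Every $a\in HC(L_T)$ is injective.
\item If $b\in\cL(H)$ is injective, the map $c\mapsto cb$ commutes with $L_T$ and has dense range in $\cK(H)$. In particular it preserves hypercyclic and frequently hypercyclic vectors.
\item Every element of a hypercyclic algebra for $L_T$ is quasinilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $ax=0$, every operator in the closure of the orbit of $a$ vanishes at $x$. This proves (i). Assertion (ii) holds because $b^*$ has dense range. For (iii), suppose that an element $a$ of the algebra has an eigenvalue $\mu\neq0$. Then $a^2-\mu a$ is not injective, so it is zero by (i). As $a$ is injective, $a=\mu I$, which is not compact.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $a\in\cL(H)$ be injective. There is $b\in\cK(H)$ such that, with $s=ab$, the powers of $s$ are linearly independent and every nonzero norm limit of polynomials in $s$ is injective.
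\end{lemma}

\begin{proof}
For $x\neq0$ let $\ord(x)=\min\{n:\langle x,e_n\rangle\neq0\}$. The range of $a$ is infinite-dimensional, so it contains vectors of arbitrarily large order. Choose nonzero vectors $x_n$ with $\|x_n\|\leq2^{-n}$ such that $\nu(n)=\ord(ax_n)$ is strictly increasing and $\nu(n)>n$. Define the compact operator $b$ by $be_n=x_n$. For $x\neq0$ we have $sx\neq0$ and $\ord(sx)=\nu(\ord(x))$. So the orders of the vectors $s^kx$, $k\geq0$, increase strictly, and the powers of $s$ are independent.

Let $P_i(s)\to c\neq0$. Looking successively at the coordinates of index $\ord(s^ke_1)$ of $P_i(s)e_1$, we see that the $k$th coefficient of $P_i$ converges to some $\gamma_k$. Since $\ord(s^kx)>k$, we get
\[ \langle cx,e_n\rangle=\sum_{k<n}\gamma_k\langle s^kx,e_n\rangle\qquad(x\in H,\ n\geq1). \]
So there is a least $k$ with $\gamma_k\neq0$. For $x\neq0$, the coordinate of $cx$ of index $\ord(s^kx)$ is then nonzero.
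\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (i) and (ii)]
Let $a$ be hypercyclic (resp.\ frequently hypercyclic) for $L_T$, and let $s=ab$ be given by Lemma \ref{lem:shift}. As $s$ is injective, so is $b$. A nonzero element of the algebra generated by $s$ has the form $sQ(s)=a\cdot bQ(s)$, where $Q$ is a nonzero polynomial, and $bQ(s)$ is injective. So (i) follows from Lemma \ref{lem:inj} (ii).

The compact operators having a nonzero eigenvalue form a dense open subset of $\cK(H)$. So (ii) follows from Lemma \ref{lem:inj} (iii).
\end{proof}

\subsection{Closed algebras}

\begin{proof}[Proof of Theorem \ref{thm:C} (iii)]
Assume that $T$ satisfies the criterion along $(n_k)$ and that $\mu\in\sigma_e(T)$, $|\mu|\leq1$. We begin with a construction in the spirit of \cite{GLM}. The operator $T-\mu$ has dense range, because $T$ is hypercyclic, and it is not Fredholm. So there is an orthonormal sequence $(f_i)$ with $(T-\mu)f_i\to0$. Passing to a subsequence of $(f_i)$, we choose alternately $x_i\in X_0$ and a term $m_i>m_{i-1}$ of $(n_k)$ such that
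\[ \|x_i-f_i\|\leq4^{-i},\qquad\|T^{m_k}x_i-\mu^{m_k}f_i\|\leq4^{-i}\ \ (k<i),\qquad\|T^{m_i}x_j\|\leq4^{-i}\ \ (j\leq i). \]
The operator defined by $U_0e_i=x_i$ satisfies $\|U_0x\|\geq\frac23\|x\|$ and $\|T^{m_k}U_0\|\leq2$, and $T^{m_k}U_0\to0$ strongly. Therefore $\|T^{m_k}U_0b\|\to0$ for every compact $b$.

Choose $a\in\cK(H)$ with $\|a\|<1/3$ such that $\{T^{m_k}a\}$ is dense, and put $U=U_0+a$. If $b$ is compact and injective, then $\{T^{m_k}ab\}$ is dense by Lemma \ref{lem:inj} (ii). Hence $Ub\in HC(L_T)$. Since $U$ is bounded below, $U\cK(H)$ is a closed right ideal of $\cK(H)$. Let $s\in U\cK(H)$ be given by Lemma \ref{lem:shift} applied to $U$. Every nonzero $c\in\cA(s)$ is injective and equals $Ub$ for some compact $b$, which must be injective too. So $\cA(s)$ is a closed hypercyclic algebra.

Conversely, let $A$ be a closed hypercyclic algebra for $L_T$. Then $T$ satisfies the criterion. Suppose that $\sigma_e(T)\cap\Db=\varnothing$. By the spectral radius formula in the Calkin algebra, there is $\theta>1$ such that, for large $n$, $T^n$ has an inverse modulo compact operators of norm at most $\theta^{-n}$. For such $n$, every weakly null sequence $(x_i)$ satisfies
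\[ \liminf_i\|T^nx_i\|\geq\theta^n\liminf_i\|x_i\|. \]
Let $s\in A$ be nonzero. By Lemma \ref{lem:inj}, it is injective and quasinilpotent. So $\|s^{k_i+1}\|/\|s^{k_i}\|\to0$ along some sequence $(k_i)$. Put $a_i=s^{k_i}/\|s^{k_i}\|\in A$, and choose unit vectors $y_i$ such that $x_i=a_iy_i$ has norm at least $1/2$. Then $sx_i\to0$. As $s$ is injective and $(x_i)$ is bounded, $(x_i)$ is weakly null. Hence the restriction of $L_T^n$ to $A$ has norm at least $\theta^n/2$ for large $n$. By Lemma \ref{lem:plank}, $A$ contains a vector whose orbit tends to infinity, a contradiction.
\end{proof}

\begin{example}
Let $B$ be the unweighted backward shift on $\ell_2$. Then $L_{I+B}$ has a closed hypercyclic algebra, whereas $L_{2B}$ has a hypercyclic algebra but no closed one. Neither has a dense one. In both cases the generators of hypercyclic algebras form a nonempty nowhere dense set. In \cite[Section 6.3]{BCP} this behaviour was obtained by means of a product built for the purpose.
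\end{example}

\section{Concluding remarks and open questions}

Theorem \ref{thm:obstr} holds for every weight, but Theorem \ref{thm:exist} leaves out weights with large downward oscillations. We do not have a characterization in that range.

\begin{question}
Which hypercyclic weighted shifts on $\ell_1$ with $\liminf|w_n|<1$ support a closed hypercyclic algebra?
\end{question}

By Theorem \ref{thm:A}, the shifts with $W_n=\exp(n^\alpha)$, $0<\alpha<1$, have a closed hypercyclic algebra. They are frequently hypercyclic, but the proof of Theorem \ref{thm:B} relies on \eqref{eq:norm} and does not apply to them.

\begin{question}
Which weighted shifts on $\ell_1$ support a closed frequently hypercyclic algebra?
\end{question}

Finally, our theorems answer the question of Costa Jr.\ and Rocha \cite[Question 1]{CR} for $\ell_1$ and $\cK(H)$, and they do so with classical operators. They do not decide whether \emph{every} separable infinite-dimensional Banach algebra carries an operator with a closed infinite-dimensional hypercyclic algebra.

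\end{document}
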